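\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remarks}[Lemma]{Remarks}
\def\C{\mathbb{C}}\def\P{\mathbb{P}}\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}\def\cF{\mathcal{F}}\def\cA{\mathcal{A}}
\def\cm{\mathfrak{m}}\def\ca{\mathfrak{a}}\def\cb{\mathfrak{b}}
\def\tX{\tilde{X}}\def\tC{\tilde{C}}\def\di{\partial}

\title[The defect in Durfee's inequality]{The defect in Durfee's inequality.
The contribution of a general hyperplane section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an isolated hypersurface singularity in $\C^n$, $n\ge4$, with Milnor
number $\mu$ and geometric genus $p_g$. The Durfee--Saito inequality
$n!\,p_g<\mu$ has recently been established. We bound the defect $\mu-n!\,p_g$
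from below by the Milnor numbers $\mu^{(j)}$ of general linear sections.
In particular,
\[
\mu-n!\,p_g\ \ge\ \tfrac{n(n-3)}{2}\,\mu^{(n-1)}-\tfrac{n^4}{4}\,\mu^{(n-2)},
\]
and the coefficient $\frac{n(n-3)}{2}$ is the best possible. No assumption is
made on the tangent cone or on the Newton diagram.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{The setup}
Let $(X,o)=\{f=0\}\subset(\C^n,o)$, $n\ge4$, be an isolated singularity of
multiplicity $d\ge2$. Let $X_j$ be its section by a general $j$-dimensional
linear subspace through $o$, and let $\mu^{(j)}$ be the Milnor number of $X_j$.
Thus $\mu^{(n)}=\mu$, $\mu^{(1)}=d-1$ and $\mu^{(0)}=1$.

Liu, Yau and Zhang \cite{LYZ} have proved that the \emph{defect}
$\mu-n!\,p_g$ is at least $(d-1)^n-n!\binom dn$. This is its value for the cone
over a smooth hypersurface of degree $d$. For these cones one has, as
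$d\to\infty$,
\begin{equation}\label{Eq.Cones}
\mu-n!\,p_g=\frac{n(n-3)}{2}\,\mu^{(n-1)}+O\big(\mu^{(n-2)}\big).
\end{equation}
For a general singularity $\mu^{(n-1)}$ can be arbitrarily large compared with
$(d-1)^{n-1}$. So one asks: \emph{is the right hand side of \eqref{Eq.Cones} a
lower bound for the defect of every singularity?}

Theorem 2 of \cite{LYZ} gives a bound of this shape with
$(n-1)!\,p_g(X_{n-1})$ in place of $\mu^{(n-1)}$. Of these two numbers the
first is the smaller one, by Durfee's inequality for $X_{n-1}$. Their ratio can
be exponentially small in $n$, see \S\ref{Sec.Examples}. Hence that theorem
leaves the question open. We answer it affirmatively.

\subsection{The bound}
Put
\[
e_j=\mu^{(j)}+\mu^{(j-1)},\qquad \rho=\frac{e_{n-1}}{e_{n-2}},\qquad
\Gamma_n(r)=r-\frac{\big(r-\frac{n-3}{2}\big)_+^{\,n}}{r^{\,n-2}(r+1)},
\]
where $a_+=\max(a,0)$.

\begin{Theorem}\label{Thm.Main}
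Every isolated hypersurface singularity in $\C^n$, $n\ge4$, satisfies
\begin{equation}\label{Eq.Main}
\mu-n!\,p_g\ \ge\ \big(\Gamma_n(\rho)-1\big)\,\mu^{(n-1)}
+\Gamma_n(\rho)\,\mu^{(n-2)}.
\end{equation}
\end{Theorem}

The function $\Gamma_n$ increases, with limit $\binom{n-1}{2}$ at infinity.
This gives the answer to the question.

\begin{Corollary}\label{Cor.Main}
1. One has
$\mu-n!\,p_g\ge\frac{n(n-3)}{2}\,\mu^{(n-1)}-\frac{n^4}{4}\,\mu^{(n-2)}$.
The coefficient $\frac{n(n-3)}{2}$ cannot be increased, whatever constant
replaces $\frac{n^4}{4}$.

2. One has $\mu-n!\,p_g>\big(\Gamma_n(d-1)-1\big)\mu^{(n-1)}$. The infimum of
$(\mu-n!\,p_g)/\mu^{(n-1)}$ over all singularities of multiplicity $d$ tends to
$\frac{n(n-3)}{2}$ as $d\to\infty$.
\end{Corollary}

\begin{Remarks}
\begin{enumerate}[i.]
\item Inequality \eqref{Eq.Main} is equivalent to
$n!\,p_g\le e_n-e_{n-1}\Gamma_n(\rho)$, that is,
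\begin{equation}\label{Eq.Main.Second.Form}
n!\,p_g\ \le\ \Big(e_n-\frac{e_{n-1}^2}{e_{n-2}}\Big)
+e_{n-1}\,\frac{\big(\rho-\frac{n-3}{2}\big)_+^{\,n}}{\rho^{\,n-2}(\rho+1)}.
\end{equation}
The first summand is the gap in a Minkowski-type inequality for mixed
multiplicities. It vanishes for cones.
\item For cones \eqref{Eq.Main} is sharp up to $O(d^{n-2})$, but in general it
is not an equality. So it does not contain the inequality of \cite{LYZ}.
\item The question above refines the Durfee--Saito problem. We do not know of a
place where it is stated as a conjecture. We treat hypersurfaces only, and we
do not prove the conjecture of \cite{KN13} on complete intersections of higher
codimension. The obstacle is described in \S\ref{Sec.ICIS}.
\end{enumerate}
\end{Remarks}

\subsection{The proof of Theorem \ref{Thm.Main}}
We reduce modulo a large prime $p$ and blow up the origin. On the blowup we
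apply logarithmic differential operators of order less than $p$ to a simple
pole along $X$. We then let the resulting sheaf acquire poles of order
$\frac{(n-1)(p-1)}{2}$ along the exceptional divisor. The proof has three
steps, see \S\ref{Sec.Proof}.
\begin{enumerate}[i.]
\item By the Cartier operator, the global sections have codimension at least
$p^np_g$ among all polar parts of order at most $p$ along $X$.
\item Each increase of the pole order along the exceptional divisor lowers this
codimension. We bound the drop from below on a general hyperplane section.
Ginsburg's theorem on logarithmic characteristic varieties makes the error
negligible.
\item The drops are expressed through the numbers $e_j$ and summed.
\end{enumerate}
The use of logarithmic operators and the Cartier operator on the first blowup
is the method of \cite{LYZ}, and the first step is a variant of their
comparison. The second step is what produces the Milnor number of the section
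rather than its genus.

\subsection{History}
\begin{enumerate}[i.]
\item Durfee \cite{Durfee} conjectured $6p_g\le\mu$ for complete intersection
surface singularities. K.~Saito \cite{Saito} asked whether $n!\,p_g<\mu$ for
hypersurfaces in $\C^n$, $n\ge3$. In higher codimension Durfee's constant is
wrong, and a corrected one was proposed in \cite{KN13}. For surfaces see also
\cite{KollarNemethi}, \cite{Enokizono}.
\item Saito's inequality was proved for weighted homogeneous germs in
\cite{YauZhang}, and for non-degenerate germs with large Newton diagram in
\cite{KN17}. For arbitrary germs and $n\ge4$ it follows from \cite{LYZ}.
That paper also describes an argument of Du, which counts Frobenius
coefficients on the first blowup. For this, and for the recent proofs when
$n=3$, see \cite[\S1.2]{LYZ}.
\end{enumerate}

\section{Preparations}

\subsection{Notation and mixed multiplicities}\label{Sec.Notation}
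By finite determinacy we take $f\in\C[x_1,\dots,x_n]$. Fix a principal affine
neighborhood $U$ of $o$, which we shrink when needed. Assume that
$X=\{f=0\}\subset U$ is smooth off $o$. Write $\cO=\C[U]$ and $\cO_X=\cO/(f)$.
Let $\cm$ be the ideal of $o$, and let $J=(\di_1f,\dots,\di_nf)$.

Let $B\to U$ be the blowup of $o$, with exceptional divisor $E$, and let $\tX$
be the strict transform of $X$. Put $L=\cm\cO_B=\cO_B(-E)$, and write
$\cF(t)=\cF\otimes L^t$ for $t\in\Z$. Off $E$ we identify $\cF(t)$ with $\cF$.
Fix a resolution $Y\to X$, an isomorphism off $o$, on which $\cm$ and $J$
become invertible. It factors through $\tX$.

The linear forms are sections of $L$ without common zeros. Fix a general one,
$\ell$, and put $X'=X\cap\{\ell=0\}$. For objects on $B$ or $Y$, a prime denotes
the restriction to the zero scheme of $\ell\in H^0(L)$. Thus $\tX'$ and $Y'$ are
the strict transforms of $X'$, and $Y'$ is smooth. As $n\ge4$, both $X$ and $X'$
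are normal.

By Teissier \cite{T73}, $e_j$ is the mixed multiplicity
$e(J^{[j-1]},\cm^{[n-j]};\cO_{X,o})$, and mixed multiplicities are computed by
cutting with general elements. Put
\[
P(k,b)=\sum_{j=1}^n e_j\,\frac{k^{j-1}\,b^{\,n-j}}{(j-1)!\,(n-j)!}.
\]
Then, for $k$ and $b$ large,
\begin{equation}\label{Eq.Hilbert}
\begin{split}
\dim\cO_X/J^k\cm^b\cO_X&=P(k,b)+O\big((k+b)^{n-2}\big),\\
\dim\cO_{X'}/J^k\cm^b\cO_{X'}&=\di_bP(k,b)+O\big((k+b)^{n-3}\big).
\end{split}
\end{equation}
We also use the inequalities $\mu^{(j)}\ge(d-1)\mu^{(j-1)}$ of \cite{T77}.
They give $\rho\ge d-1$.

\subsection{Twisted canonical forms}
Let $\Omega=\operatorname{Res}(dx_1\wedge\dots\wedge dx_n/f)$. For $j\in\Z$ put
\[
\tau_j=\{h\in\cO_X:\ h\Omega\in H^0(Y,\omega_Y(j))\},\qquad
H(j)=\dim\cO_X/\tau_j.
\]
Then $H(0)=p_g$.

\begin{Lemma}\label{Lem.Convex}
$H(j)\ge p_g+j\big(H(1)-H(0)\big)$ for all $j\in\Z$.
\end{Lemma}
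\begin{proof}
The form $\ell$ generates $L$ at the generic point of each exceptional divisor
of $Y$. Hence $\tau_{j+1}:\ell=\tau_j$, and
$H(j+1)-H(j)=\dim\cO_X/(\tau_{j+1}+(\ell))$. The ideals $\tau_j$ decrease, so
this difference does not decrease with $j$. Thus $H$ is convex.
\end{proof}

\subsection{The polar curve of the hyperplane section}\label{Sec.Polar}
For $k\ge0$ and $b\in\Z$ put
\[
\cb(k,b)=H^0\big(\tX',(J^k\cO_{\tX'})(b)\big),\qquad
\lambda(k,b)=\dim\cO_{X'}/\cb(k,b).
\]
Here $\cb(k,b)$ is an ideal of $\cO_{X'}$, because $X'$ is normal. We need a
lower bound for $\lambda(k,b)$ when $b\le0$.

Let $g_1,\dots,g_{n-3}$ be general linear combinations of the $\di_if$. They cut
out a reduced complete intersection curve $C\subset X'$. As sections of the
invertible sheaf $J\cO_{Y'}$, they cut out a smooth curve $\tC\subset Y'$ without
exceptional components, by Bertini's theorem. This curve is the normalization of
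$C$. Let $v_q$ be the orders at the points $q\in\tC$ over $o$, and put
$\delta=\dim\cO_{\tC}/\cO_C$. By \S\ref{Sec.Notation},
\[
\sum_qv_q(J)=e_{n-1},\qquad \sum_qv_q(\cm)=e_{n-2}.
\]

\begin{Lemma}\label{Lem.Polar}
For $k,u\ge0$ one has
\[
\lambda(k,-u)\ \ge\ \sum_{i=0}^k\binom{i+n-4}{n-4}
\big((k-i)e_{n-1}-u\,e_{n-2}-\delta\big)_+ .
\]
Consequently,
$\lambda(k,-u)\ge\frac{e_{n-1}}{(n-2)!}\big(k-\frac u\rho\big)_+^{n-2}
-O\big((k+1)^{n-3}\big)$, uniformly in $u$.
\end{Lemma}
\begin{proof}
Put $\ca=(g_1,\dots,g_{n-3})\subset\cO_{X'}$ and $\cb=\cb(k,-u)$. Then
\[
\lambda(k,-u)\ge\sum_{i=0}^k\dim\ca^i/(\ca^{i+1}+\cb\cap\ca^i).
\]
The $\cO_C$-module $\ca^i/\ca^{i+1}$ is free on the $\binom{i+n-4}{n-4}$
monomials $g^\alpha$ with $|\alpha|=i$.

Let $h=\sum_{|\alpha|=i}c_\alpha g^\alpha$ lie in $\cb$. At a point $q$ choose
generators $\gamma$ of $J\cO_{Y'}$ and $w$ of $\cm\cO_{Y'}$. The functions
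$g_l/\gamma$ are part of a coordinate system, and they define $\tC$. The function
\[
h\,w^u\gamma^{-k}=\sum_\alpha c_\alpha\,w^u\gamma^{\,i-k}\,(g/\gamma)^\alpha
\]
is regular at $q$. It vanishes to order at least $i$ along $\tC$, since it does
so off the exceptional locus. Hence its Taylor coefficients of degree $i$ along
$\tC$ are regular at $q$. This means
\[
v_q(c_\alpha)\ge(k-i)\,v_q(J)-u\,v_q(\cm).
\]
Taken over all $q$, these conditions define a subspace of codimension at least
$(k-i)e_{n-1}-u\,e_{n-2}$ in $\cO_{\tC}$. Passing to $\cO_C$ lowers the
codimension by at most $\delta$. This proves the first inequality.

For the second one, compare the sum with the integral
$\int_0^\infty\frac{z^{n-4}}{(n-4)!}\,e_{n-1}\big(k-\frac u\rho-z\big)_+\,dz$.
\end{proof}

\subsection{A logarithmic lattice}\label{Sec.Lattice}
The sheaf of vector fields on $B$ tangent to $E$ is $T=\bigoplus_iL\,\di_i$.
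Indeed, in the chart $x_1=w$, $x_i=wy_i$, one has $w\di_i=\di_{y_i}$ for $i>1$,
and $w\di_1=w\di_w-\sum y_i\di_{y_i}$. Let $D$ be the sheaf of differential
operators generated by $\cO_B$ and $T$, with its order filtration $D_{\le k}$.

We use the following theorem of Ginsburg \cite[Appendix]{Ginsburg}, see also
\cite{WuZhou}.

\begin{Theorem}\label{Thm.Ginsburg}
Let $\iota:B\setminus E\hookrightarrow B$, and let $M$ be a regular holonomic
module on $B\setminus E$. Let $\cF\subset\iota_*M$ be a coherent $D$-submodule
that restricts to $M$, with a good filtration. Then the characteristic cycle of
$\cF$ in $\operatorname{Spec}_B\operatorname{Sym}T$ is the closure of the
characteristic cycle of $M$. In particular, it has no component lying over $E$.
\end{Theorem}

Take $M=\cO[f^{-1}]/\cO$ on $B\setminus E=U\setminus\{o\}$. Fix $c\ge0$ with
$L^c\Omega\subset\omega_Y$, and put
\[
\cF_k=D_{\le k}\cdot(L^cf^{-1})\subset\iota_*M,\qquad
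G_k=\cF_k/\cF_{k-1},\qquad G=\bigoplus_{k\ge0}G_k.
\]
Here $\cF_{-1}=0$. The module $G$ is finitely generated over
$\operatorname{Sym}T$.

Send $u\in\cF_k$ to $\frac{(-1)^k}{k!}f^{k+1}u$ modulo $f$. On $u=Q(hf^{-1})$,
with $Q\in D_{\le k}$, this gives $h$ times the symbol of $Q$ evaluated at $df$.
We obtain surjections
\[
\sigma_k:G_k\to(J^k\cO_{\tX})(k+c),\qquad
\sigma'_k:G'_k\to(J^k\cO_{\tX'})(k+c).
\]
They are isomorphisms off $E$, and their targets have no $E$-torsion. Put
$K_k=\ker\sigma_k$ and $N_k=\ker\sigma'_k$. Then $K=\bigoplus K_k$ and
$N=\bigoplus N_k$ are the $E$-torsion submodules of $G$ and $G'$.

The module $G$ has finitely many associated points, so the general form $\ell$
is a non-zero-divisor on $G$. In the same way we choose a linear form $\ell_2$
which is a non-zero-divisor on $N$.

\begin{Lemma}\label{Lem.Torsion}
Uniformly in $t\ge0$,
\[
h^0\big(K_k(-t)\big)=O\big((k+1)^{n-2}\big),\qquad
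h^0\big(N_k(-t)\big)=O\big((k+1)^{n-3}\big).
\]
\end{Lemma}
\begin{proof}
Multiplication by $\ell^t$, respectively by $\ell_2^t$, reduces the claim to
$t=0$.

The characteristic cycle of $M$ is the conormal bundle of $X\setminus\{o\}$,
of dimension $n$. By Theorem \ref{Thm.Ginsburg}, the part of
$\operatorname{Supp}G$ over $E$ has dimension at most $n-1$. As $\ell$ is
general, the part of $\operatorname{Supp}G'$ over $E$ has dimension at most
$n-2$.

Thus $K$ and $N$ define coherent sheaves on
$\operatorname{Proj}_B\operatorname{Sym}T=B\times\P^{n-1}$. Their supports lie in
$E\times\P^{n-1}$ and have dimensions at most $n-2$ and $n-3$. The tautological
bundle $L\boxtimes\cO(1)$ is ample on $E\times\P^{n-1}$. So for large $k$ the
numbers $h^0(K_k)$ and $h^0(N_k)$ are given by the Hilbert polynomials of these
two sheaves.
\end{proof}

\subsection{Reduction modulo $p$}\label{Sec.Reduction}
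Choose a finitely generated subring $R\subset\C$ over which all the data above
are defined. Define $\cF_k$, $G$, $K$, $N$ over $R$ by the same formulas. The
description of $\sigma_k$ through symbols involves no denominators, so
$\sigma_k$ is defined over $R$ as well. By a \emph{reduction} we mean the base
change along $R\to\kappa$, where $\kappa$ is algebraically closed of
characteristic $p$. After inverting any non-zero element of $R$, reductions
still exist for all large $p$.

\begin{Lemma}\label{Lem.Reduction}
After inverting one non-zero element of $R$, the following holds in every
reduction, with constants independent of the reduction.
\begin{enumerate}[i.]
\item The resolution $Y$ is smooth, and $L^c\Omega\subset\omega_Y$. The numbers
$H(j)$, $|j|\le n$, are unchanged. Lemma \ref{Lem.Polar} holds.
\item The estimates \eqref{Eq.Hilbert} hold. There is $k_0$ such that
$\cb(k,b)=J^k\cm^b\cO_{X'}$ for $k,b\ge k_0$.
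\item The reduction of $\cF_k$ is filtered by the reductions of
$\cF_0,\dots,\cF_k$, with quotients the reductions of $G_0,\dots,G_k$. The form
$\ell$ is a non-zero-divisor on these quotients. The kernels of the reduced
maps $\sigma_k$, $\sigma'_k$ are the reductions of $K_k$, $N_k$.
Lemma \ref{Lem.Torsion} holds.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part i concerns finitely many objects. Indeed, the proof of
Lemma \ref{Lem.Polar} uses only $Y'$, $C$, $\tC$ and the numbers $v_q(J)$,
$v_q(\cm)$, $\delta$. So it follows from generic smoothness, flatness and base
change.

For the other parts, note that generic flatness for a finitely generated graded
module makes all its graded pieces flat at once.

For ii, apply this to $\bigoplus J^k/J^{k+1}$ and
$\bigoplus J^k\cm^b/J^k\cm^{b+1}$, on $X$ and on $X'$. Then all the colengths in
\eqref{Eq.Hilbert} are unchanged. Next, embed the blowup of $J\cm$ on $X'$ into
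$X'\times\P^{n-1}\times\P^{n-1}$, and make it flat over $R$. By Serre's theorem
the twist of its ideal sheaf by $\cO(k,b)$ has no higher cohomology for
$k,b\ge k_0$. This holds over $R$, hence in each reduction. So every element of
$\cb(k,b)$ is a form of bidegree $(k,b)$ in the generators of $J$ and $\cm$.

For iii, make the following modules flat:
\[
G,\quad G',\quad G/K,\quad G'/N,\quad (G/K)|_E,\quad (G'/N)|_E,\quad N/\ell_2N.
\]
Then $K$ and $N$ are flat too, and they remain supported over $E$. An exact
sequence with flat quotient stays exact under reduction. Hence the filtration
is preserved, $\ell$ stays a non-zero-divisor on $G$, and $\ell_2$ stays one on
$N$. Likewise $G/K$ and $G'/N$ acquire no $E$-torsion, which identifies the
kernels. Finally, for large $k$ the sheaves $K_k$ and $N_k$ have no higher
cohomology over $R$, by Serre's theorem. So their $h^0$ is the same in all
reductions. For each of the finitely many remaining $k$, it is bounded.
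\end{proof}

\section{The proof of Theorem \ref{Thm.Main}}\label{Sec.Proof}

We work in a reduction of odd characteristic $p$ and keep the notation. The
constants in $O(\cdot)$ do not depend on the reduction. Put
\[
s=\frac{n-1}{2},\qquad S=s(p-1),\qquad \cF=\cF_{p-1},\qquad
M_p=f^{-p}\cO/\cO .
\]
The sheaf $\cF$ maps to $f^{-p}\cO_B(*E)/\cO_B(*E)$. On the $k$-th graded piece
this map is $(-1)^kk!\,\sigma_k$. As $k<p$, it is an isomorphism off $E$.

The modules $M_p$ and $M_p/\ell M_p$ have depth at least $2$ at $o$. So their
sections over $U\setminus\{o\}$ extend, and for $t\ge0$ we get maps
\[
\varphi_t:H^0\big(\cF(-t)\big)\to M_p,\qquad
\varphi'_t:H^0\big(\cF'(-t)\big)\to M_p/\ell M_p .
\]
Their kernels and cokernels are finitely generated modules supported at $o$,
hence of finite dimension.

\medskip\noindent
{\bf Step 1.} We prove
\begin{equation}\label{Eq.Step1}
\dim\operatorname{coker}\varphi_S\ \ge\ p^n\,p_g .
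\end{equation}

Let $\mathsf C$ be the Cartier operator on forms of top degree
\cite[\S1.3]{BrionKumar}. Write
$\mathsf C(h\,dx_1\wedge\dots\wedge dx_n)=\Phi(h)\,dx_1\wedge\dots\wedge dx_n$.
Then $\Phi(a^ph)=a\Phi(h)$ and $\Phi\circ\di_i=0$. For a local section $u$ of
$f^{-p}\cO_B(*E)/\cO_B(*E)$ and a local section $v$ of $\cO_B$, put
\[
\langle u,v\rangle=\Phi(f^puv)\mod f .
\]
The ring $\cO$ is free over $\cO^p$ on the monomials $x^\beta$,
$\beta\in\{0,\dots,p-1\}^n$, and the pairing $\Phi(hv)$ is perfect. Therefore
\begin{equation}\label{Eq.Coordinates}
M_p\to\bigoplus_\beta\cO_X,\qquad
u\mapsto\big(\langle u,x^\beta\rangle\big)_\beta ,
\end{equation}
is a semilinear bijection. It preserves codimensions, since $\kappa$ is perfect.

Let $\cA$ be the sheaf of those $u$ for which $\langle u,v\rangle\Omega$ is
regular on $Y$, for all local sections $v$ of $\cO_B$. It is an $\cO_B$-module
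with two properties.
\begin{itemize}
\item It contains $L^cf^{-1}$. Indeed, the Cartier operator commutes with the
residue, so $\langle hf^{-1},v\rangle\Omega=\mathsf C(hv\Omega)$. For
$h\in L^c$ the form $hv\Omega$ is regular on $Y$, and so is its image under
$\mathsf C$.
\item It is stable under each $\theta=x_i\di_l$. Indeed, $\theta(f^p)=0$ and
$\langle\theta u,v\rangle=-\langle u,\di_l(x_iv)\rangle$. The function
$\di_l(x_iv)=\theta v+\delta_{il}v$ is regular on $B$.
\end{itemize}
Hence the image of $\cF$ lies in $\cA$.

Let $u$ be in the image of $\varphi_S$, and put
$j_\beta=\lfloor(|\beta|-S)/p\rfloor$. Note that $|j_\beta|\le n$. Consider the
chart where $x_i$ generates $L$. There $x_i^Su$ is a section of $\cA$, and
$v=x^\beta x_i^{-S-pj_\beta}$ is regular. Moreover,
\[
\langle u,x^\beta\rangle=x_i^{\,j_\beta}\,\langle x_i^Su,v\rangle .
\]
As this holds in every chart, $\langle u,x^\beta\rangle\in\tau_{j_\beta}$. By
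\eqref{Eq.Coordinates} we get
$\dim\operatorname{coker}\varphi_S\ge\sum_\beta H(j_\beta)$.

The mean value of $|\beta|-S$ is $\frac{p-1}{2}$. Its residue modulo $p$ is
uniformly distributed on $\{0,\dots,p-1\}$, so the residue has the same mean
value. Thus $\sum_\beta j_\beta=0$. Now Lemma \ref{Lem.Convex} gives
\eqref{Eq.Step1}.

\medskip\noindent
{\bf Step 2.} We prove
\begin{equation}\label{Eq.Step2}
\dim\operatorname{coker}\varphi_S\le
\sum_{k=0}^{p-1}\Big(\dim\cO_X/J^k\cm^{k+c}\cO_X
-\sum_{t=0}^{S-1}\lambda(k,k+c-t)\Big)+O(p^{n-1}).
\end{equation}

Put $\operatorname{ind}=\dim\operatorname{coker}-\dim\ker$. This index is
additive in short exact sequences of maps. It does not decrease when the source
is replaced by a subspace of finite codimension.

For $t=0$ and $|\alpha|=k<p$, the elements of $\cm^{k+c}\,\di^\alpha(f^{-1})$
are global sections of $\cF_k$. Their leading coefficients generate
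$J^k\cm^{k+c}\cO_X$. Filtering $M_p$ by the pole order, we get
\begin{equation}\label{Eq.Start}
\operatorname{ind}\varphi_0\le\sum_{k=0}^{p-1}\dim\cO_X/J^k\cm^{k+c}\cO_X .
\end{equation}

Multiplication by $\ell$ gives the compatible exact sequences
\[
0\to\cF(-t-1)\to\cF(-t)\to\cF'(-t)\to0,\qquad
0\to M_p\to M_p\to M_p/\ell M_p\to0 .
\]
The image of $H^0(\cF(-t))$ has finite codimension in $H^0(\cF'(-t))$. Hence
\begin{equation}\label{Eq.Drop}
\operatorname{ind}\varphi_{t+1}\le
\operatorname{ind}\varphi_t-\operatorname{ind}\varphi'_t .
\end{equation}

Since $\ell$ is a non-zero-divisor on $G$, the sheaf $\cF'$ is filtered with
quotients $G'_k$. The $k$-th graded piece of $H^0(\cF'(-t))$ is a subspace of
finite codimension in $H^0(G'_k(-t))$. The $k$-th graded piece of
$M_p/\ell M_p$ is $\cO_{X'}$. The map $H^0(G'_k(-t))\to\cO_{X'}$ has kernel
$H^0(N_k(-t))$, and its image lies in $\cb(k,k+c-t)$. So
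Lemma \ref{Lem.Torsion} gives
\begin{equation}\label{Eq.Section}
\operatorname{ind}\varphi'_t\ \ge\
\sum_{k=0}^{p-1}\lambda(k,k+c-t)-O(p^{n-2}).
\end{equation}
By the same lemma,
$\dim\ker\varphi_S\le\sum_{k<p}h^0(K_k(-S))=O(p^{n-1})$.

Now sum \eqref{Eq.Drop} over $0\le t<S$, and use \eqref{Eq.Start} and
\eqref{Eq.Section}. This gives \eqref{Eq.Step2}.

\medskip\noindent
{\bf Step 3.} We evaluate the right hand side of \eqref{Eq.Step2}. Write
$b=k+c-t$. As $s\ge\frac32$, for large $p$ and every $k<p$ the number $b$ runs
from $k+c$ down to the negative number $k+c-S+1$.

Consider first the terms with $b>0$. Enlarge $k_0$ so that \eqref{Eq.Hilbert}
applies for $k,b\ge k_0$. In that range Lemma \ref{Lem.Reduction} gives
$\lambda(k,b)=\di_bP(k,b)+O(p^{n-3})$. There are only $O(p)$ other pairs
$(k,b)$ with $b>0$. For them we use $\lambda\ge0$ and $\di_bP=O(p^{n-2})$.
Therefore
\begin{multline*}
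\sum_{k=0}^{p-1}\Big(\dim\cO_X/J^k\cm^{k+c}\cO_X
-\sum_{b=1}^{k+c}\lambda(k,b)\Big)\\
\le\sum_{k=0}^{p-1}P(k,0)+O(p^{n-1})=\frac{e_n\,p^n}{n!}+O(p^{n-1}).
\end{multline*}

For the terms with $b\le0$ we use Lemma \ref{Lem.Polar}. Their sum is at least
\[
\frac{e_{n-1}\,p^n}{(n-2)!}\int_0^1\!\!\int_0^{s-a}
\Big(a-\frac u\rho\Big)_+^{n-2}du\,da-O(p^{n-1}).
\]
For any $r>0$ one computes
\begin{multline}\label{Eq.Gamma}
n(n-1)\int_0^1\!\!\int_0^{s-a}\Big(a-\frac ur\Big)_+^{n-2}du\,da\\
=nr\int_0^1\Big(a^{n-1}-\Big(\frac{(r+1)a-s}{r}\Big)_+^{n-1}\Big)da
=r-\frac{(r+1-s)_+^{\,n}}{r^{\,n-2}(r+1)}=\Gamma_n(r).
\end{multline}
Combining this with \eqref{Eq.Step1} and \eqref{Eq.Step2}, we obtain
\[
n!\,p_g\le e_n-e_{n-1}\Gamma_n(\rho)+O(1/p).
\]
Here $p_g$, $e_n$, $e_{n-1}$ and $\rho$ are the invariants of the original
complex germ. Letting $p\to\infty$ proves the theorem. \qed

\section{Applications and examples}

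\subsection{Proof of Corollary \ref{Cor.Main}}
By \eqref{Eq.Gamma} the function $\Gamma_n$ is positive and increasing. By
convexity,
\[
a^{n-2}-(n-2)\,a^{n-3}\,\frac ur\ \le\ \Big(a-\frac ur\Big)_+^{n-2}\ \le\ a^{n-2}.
\]
Integrating these inequalities gives
\begin{equation}\label{Eq.Gamma.Bounds}
\binom{n-1}{2}-\frac{b_n}{r}\le\Gamma_n(r)\le\binom{n-1}{2},\qquad
b_n=\frac{(n-1)^2(n^2-5n+8)}{8}\le\frac{n^4}{8}.
\end{equation}

{\bf 1.} We have $\binom{n-1}{2}-1=\frac{n(n-3)}{2}$ and
$e_{n-1}/\rho=e_{n-2}\le2\mu^{(n-2)}$. So Theorem \ref{Thm.Main} gives
\[
\mu-n!\,p_g\ \ge\ \binom{n-1}{2}e_{n-1}-b_ne_{n-2}-\mu^{(n-1)}
\ \ge\ \frac{n(n-3)}{2}\,\mu^{(n-1)}-\frac{n^4}{4}\,\mu^{(n-2)}.
\]
For cones $\mu^{(j)}=(d-1)^j$ and $p_g=\binom dn$. This gives \eqref{Eq.Cones},
which shows that the coefficient is optimal.

{\bf 2.} The inequality follows from Theorem \ref{Thm.Main} and $\rho\ge d-1$.
For the limit, use \eqref{Eq.Gamma.Bounds} from below and the cones from
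above. \qed

\subsection{Examples}\label{Sec.Examples}
\begin{enumerate}[i.]
\item For a cone of degree $d$ one has $e_j=d(d-1)^{j-1}$ and $\rho=d-1$.
Inequality \eqref{Eq.Main.Second.Form} becomes
\[
d(d-1)\cdots(d-n+1)\le\Big(d-\frac{n-1}{2}\Big)_+^{\,n}.
\]
The two sides differ by $O(d^{n-2})$.
\item Let $f=x_1^2+x_2^k+\dots+x_n^k$. Then $\mu^{(j)}=(k-1)^{j-1}$ for $j\ge1$,
and $p_g(X_j)=\binom{\lfloor k/2\rfloor}{j-1}$ for $j\ge3$. As $k\to\infty$,
\[
\frac{(n-1)!\,p_g(X_{n-1})}{\mu^{(n-1)}}\longrightarrow\frac{n-1}{2^{\,n-2}}.
\]
So the lower bound of Corollary \ref{Cor.Main} asymptotically exceeds that of
\cite[Theorem 2]{LYZ} by the factor $2^{n-2}/(n-1)$. Neither bound is attained
here, as the defect has order $k^{n-1}$.
\item If $\rho\le\frac{n-3}{2}$, the last summand of
\eqref{Eq.Main.Second.Form} vanishes. The genus is then bounded by the
Minkowski gap alone: $n!\,p_g\le e_n-e_{n-1}^2/e_{n-2}$.
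\end{enumerate}

\subsection{Complete intersections}\label{Sec.ICIS}
In codimension $r\ge2$, the analogue of Step 1 needs operators of order up to
$r(p-1)$. The relations $\di_i^{\,p}=0$ then create torsion in the associated
graded module. This torsion has no counterpart in characteristic zero, so
Theorem \ref{Thm.Ginsburg} does not bound it. We have no substitute for
Lemma \ref{Lem.Torsion} in that case.

\end{document}
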